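\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Kt}{K^{\mathrm{top}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ker}{\operatorname{Ker}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\begin{document}

\title{Lifting Cuntz--Krieger algebra maps without bivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ and $F$ be finite graphs whose algebras are simple purely infinite. Corti\~nas proved that every unital $*$-homomorphism $C^*(E)\to C^*(F)$ can be deformed to the completion of a unital $*$-homomorphism $\phi:L(E)\to L(F)$ of Leavitt path algebras, and that $\phi$ is a polynomial homotopy equivalence exactly when its completion is a $C^*$-homotopy equivalence. We give a short proof which uses only $K_0$ and $K_1$. Both assertions, together with their nonunital versions, follow from one elementary lifting property of the Cuntz--Krieger relations.
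\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this article a graph $E=(E^0,E^1,r,s)$ is always finite and regular, so that every vertex emits an edge, and all algebras are over $\C$. The Leavitt path algebra $L(E)$ is a dense $*$-subalgebra of the graph $C^*$-algebra $C^*(E)$. Every $*$-homomorphism from $L(E)$ to a $C^*$-algebra extends uniquely to $C^*(E)$; in particular a $*$-homomorphism $\phi:L(E)\to L(F)$ has a completion $\hat\phi:C^*(E)\to C^*(F)$. We call $E$ \emph{spi} if $L(E)$, or equivalently $C^*(E)$, is simple purely infinite \cite[Theorem 3.1.10 and Section 5.6]{lpabook}.

For spi graphs, $K_0$ together with the class of the unit determines $C^*(E)$ up to isomorphism, by the theorem of Cuntz and R\o rdam \cite{ror}. It determines $L(E)$ up to polynomial homotopy equivalence, by that of Corti\~nas and Montero \cite{cm2}. The following theorem of Corti\~nas \cite{lift} connects the two classifications at the level of maps. Our purpose is to give a simpler proof of it.

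\begin{thm}\label{intro:main}
Let $E$ and $F$ be spi graphs.
\begin{itemize}
\item[i)] Every unital $*$-homomorphism $\xi:C^*(E)\to C^*(F)$ is $C^*$-homotopic to $\hat\phi$ for some unital $*$-homomorphism $\phi:L(E)\to L(F)$.
\item[ii)] A unital $*$-homomorphism $\phi:L(E)\to L(F)$ is a polynomial homotopy equivalence if and only if $\hat\phi$ is a $C^*$-homotopy equivalence.
\end{itemize}
In particular, if $\xi$ in i) is a homotopy equivalence, then so is $\phi$.
\end{thm}

As in \cite{lift}, neither the polynomial homotopies nor the homotopy inverse of $\phi$ are required to preserve the involution. We also prove the nonunital form of the theorem given there.

The proof in \cite{lift}, which is also the one outlined in the survey \cite{ch}, identifies homotopy classes of maps with elements of bivariant $K$-groups. It uses the Kirchberg--Phillips theorem for $C^*$-algebras and the main theorem of \cite{cm2} for Leavitt path algebras. It then compares algebraic $kk$-theory with Kasparov's $KK$-theory by means of Poincar\'e duality in both, and produces $\phi$ with the hermitian $K$-theory of \cite{classinvo}. The comparison functor $kk\to KK$ on Leavitt path algebras is of independent interest; we neither use it nor reprove its properties.

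Our proof does not classify homotopy classes of maps. Its main tool is Proposition \ref{prop:lift}, which says roughly that if $f:A\to B$ is bijective on $K_0$ and onto on $K_1$, and $B$ is simple purely infinite, then every map $L(E)\to B$ lifts along $f$ up to homotopy. Taking for $f$ the inclusion $L(F)\subset C^*(F)$ gives part i). Taking for $f$ a map $L(E)\to L(F)$ or $C^*(E)\to C^*(F)$, and lifting the identity of its target, shows that in both categories the homotopy equivalences are detected by the same two groups. This gives part ii). Apart from standard properties of $K_0$ and $K_1$, we quote only the basic facts on idempotents and unitaries in simple purely infinite algebras \cite{agp,cuntz} and the computation of $K_0$ and $K_1$ of graph algebras \cite{abc,amp,cet}. They are stated where they are used.

The two operations in the proof of Proposition \ref{prop:lift} are known: one matches the idempotents $ee^*$, and then multiplies the edges by a unit. They go back to Cuntz \cite{cuntzend} and R\o rdam \cite{ror}, were adapted to Leavitt path algebras in \cite[Sections 3--5]{cm2}, and also appear in \cite{lift}, where their effect is computed in bivariant $K$-theory. The point here is that if they are performed relative to $f$, they produce the homotopy along with the lift, and nothing remains to be computed. For another direct construction of homotopies between graph $C^*$-algebra maps, in the gauge equivariant setting, see \cite{bdr}.

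The article is organized as follows. Section \ref{sec:units} deals with paths of units, and Section \ref{sec:lift} proves the lifting property. Section \ref{sec:k} compares the $K$-groups of $L(E)$ and $C^*(E)$. In Section \ref{sec:main} we prove Theorem \ref{thm:main}, which contains Theorem \ref{intro:main}. Appendix \ref{sec:M2} has a lemma needed only for nonunital maps.

\section{Idempotents and units in simple purely infinite algebras}\label{sec:units}

An \emph{equivalence} between idempotent matrices $p$ and $q$ over an algebra $A$ is a pair of matrices $(x,y)$ with $x=pxq$, $y=qyp$, $xy=p$ and $yx=q$. The equivalence classes form a monoid $\cV(A)$ under direct sum, in which $[p]=0$ only if $p=0$. We write $U(A)$ for the group of units of $A$. We shall work in two settings at once.
\begin{itemize}
\item In the \emph{algebraic setting}, morphisms are algebra homomorphisms, $K_1$ is algebraic $K_1$, and a \emph{path} in $B$ is an element of $B[t]$.
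\item In the \emph{involutive setting}, algebras are $*$-algebras, and the words morphism, idempotent and unit mean $*$-homomorphism, projection and unitary. Equivalences are required to have the form $(x,x^*)$. Paths and $K_1$ are considered only for $C^*$-algebras $B$; a path is an element of $C([0,1],B)$ and $K_1$ means $\Kt_1$.
\end{itemize}
In either setting, \emph{homotopy} is the equivalence relation $\simeq$ generated by evaluating at $0$ and $1$ a morphism into the algebra of paths. For a $C^*$-algebra the two meanings of $\cV$ agree. For $L(E)$ we write $\cV^*(L(E))$ when the involutive one is intended.

Transporting a direct sum along an equivalence shows the following, in both settings.
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{If $p\in A$ is an idempotent and $[p]=m_1+\dots+m_n$ in $\cV(A)$, then $p$ is a sum of orthogonal idempotents $p_i\in A$ with $[p_i]=m_i$.}
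\end{equation}

A nonzero unital algebra $B$ is \emph{simple purely infinite} (spi) if it is not a division ring and for each $0\ne b\in B$ there are $x,y\in B$ with $ybx=1$. In the involutive setting an spi algebra will always be a $C^*$-algebra. If $B$ is spi and $q\in B$ is a nonzero idempotent, then $qBq$ is spi, and by Morita invariance $qBq\subset B$ induces isomorphisms on $\cV$ and $K_1$. Moreover,
\begin{equation}\label{eq:group}
\cV(B)\setminus\{0\}\text{ is a group, and it maps isomorphically onto }K_0(B).
\end{equation}
See \cite[Sections 1 and 2]{agp} and \cite[Section 1]{cuntz}. For $u\in U(qBq)$ we write $[u]$ for the class of $u+1-q$ in $K_1(B)$.

The algebraic case of the next lemma is a variant of \cite[Proposition 2.8]{cm2}. We include a proof, which follows the two steps of the computation of $K_1$ in \cite[Section 2]{agp}, with a direct choice of pivot.

\begin{lem}\label{lem:path}
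In either setting, let $B$ be spi, $q\in B$ an idempotent, and $u\in U(qBq)$ with $[u]=0$. Then there is a unit $u(t)$ of the algebra of paths in $qBq$ with $u(0)=q$ and $u(1)=u$.
\end{lem}

\begin{proof}
The case $q=0$ is trivial, so replacing $B$ by $qBq$ we may assume $q=1$. The involutive case is then Cuntz' theorem that $\pi_0U(B)\to\Kt_1(B)$ is an isomorphism \cite[Theorem 1.9]{cuntz}.

In the algebraic case, call a unit \emph{elementary} if it is of the form $1+a$, with $a\in gB(1-g)$ for some idempotent $g$. Such a unit is joined to $1$ by the path of units $1+ta$, its inverse is elementary, and its $K_1$-class is zero. We show that $u$ is a product of elementary units. For this we are free to multiply $u$ by them on either side.

Fix an idempotent $h\ne 0,1$. We may assume that $(1-h)uh\ne0$. Indeed, otherwise $huh=uh\neq 0$, so by simplicity there is $a\in(1-h)Bh$ with $auh\ne0$, and we replace $u$ by $(1+a)u$. Choose $x\in hB$ and $y\in B(1-h)$ with $yux=1$, and put $b=xy\neq 0$ and $g=bu$. Since $yx=0$, we have
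\[
g^2=g,\qquad gb=b,\qquad bg=0.
\]
Hence $g\ne0,1$ and $b\in gB(1-g)$. The unit
\[
\bigl(1+(g-gug)b\bigr)u=u+g-gug
\]
has $g$ as its $gBg$-entry. A row and a column operation now reduce it to $g+v$, where $v\in U(kBk)$ and $k=1-g$.

The class of $v$ in $K_1(kBk)\cong K_1(B)$ is zero. Thus for some $n$ the matrix $\diag(v,k,\dots,k)\in M_n(kBk)$ is a product of elementary matrices. By \eqref{eq:group} and \eqref{eq:split}, there are $n-1$ orthogonal idempotents in $gBg$, each equivalent to $k$. They give an isomorphism $\theta$ of $M_n(kBk)$ onto a corner $pBp$, with $\theta(\diag(c,0,\dots,0))=c$ for $c\in kBk$. The group homomorphism $z\mapsto\theta(z)+1-p$ sends elementary matrices to elementary units, and it sends $\diag(v,k,\dots,k)$ to $g+v$.
\end{proof}

\section{Lifting maps from \texorpdfstring{$L(E)$}{L(E)} up to homotopy}\label{sec:lift}

Let $(p_e)_{e\in E^1}$ be orthogonal idempotents in an algebra $A$, and put $p_v=\sum_{s(e)=v}p_e$ for $v\in E^0$. Suppose given, for each edge $e$, an equivalence $(x_e,y_e)$ between $p_e$ and $p_{r(e)}$. Then the defining relations of $L(E)$ are satisfied, and so, in either setting, there is a morphism
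\begin{equation}\label{eq:family}
L(E)\to A,\qquad v\mapsto p_v,\quad e\mapsto x_e,\quad e^*\mapsto y_e.
\end{equation}

\begin{prop}\label{prop:lift}
In either setting, let $f:A\to B$ be a unital morphism with $B$ spi. Assume that
\begin{itemize}
\item[(a)] some submonoid $M\subset\cV(A)$ containing $[1]$ is mapped by $f$ isomorphically onto $\cV(B)$;
\item[(b)] every element of $K_1(B)$ is of the form $[f(u)]$, with $u\in U(M_nA)$ for some $n$.
\end{itemize}
Then for every graph $E$ and every morphism $\xi:L(E)\to B$ there is a morphism $\phi:L(E)\to A$ with $f\phi\simeq\xi$. If $\xi$ is unital, so is $\phi$. If $\xi\ne0$, then $1$ is equivalent to an idempotent of $\phi(1)A\phi(1)$.
\end{prop}

\begin{proof}
\emph{Step 1: units in corners.} Let $p\in A$ be a nonzero idempotent with $[p]\in M$. We claim that
\begin{equation}\label{eq:onto}
U(pAp)\to K_1(B),\quad z\mapsto[f(z)],\quad\text{is onto.}
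\end{equation}
Let $u\in U(M_nA)$. By (a) and \eqref{eq:group}, $[p]=n[1]+m$ for some $m\in M$. By \eqref{eq:split} there is an equivalence $(x,y)$ between an idempotent $xy\in pAp$ and the identity matrix $1_n$. Then $z=xuy+p-xy$ is a unit of $pAp$, and $[f(z)]=[f(u)]$. The claim follows from (b).

\emph{Step 2: lifting the idempotents.} Put $q_e=\xi(ee^*)$ for $e\in E^1$, and $q_\infty=1-\xi(1)$. The idempotents $q_i$, $i\in E^1\sqcup\{\infty\}$, are orthogonal and add up to $1$. By (a), their classes lift to elements of $M$ which add up to $[1]$. Hence by \eqref{eq:split} there are orthogonal idempotents $p_i\in A$ with
\[
\sum_i p_i=1,\qquad [p_i]\in M,\qquad [f(p_i)]=[q_i]\ \text{ in }\cV(B).
\]
Adding up equivalences between $f(p_i)$ and $q_i$, we get $w\in U(B)$ with $wq_iw^{-1}=f(p_i)$ for all $i$. Pick $j$ with $p_j\ne0$. By \eqref{eq:onto} there is $z\in U(p_jAp_j)$ with $[f(z)]=-[w]$. The unit $f(z+1-p_j)$ commutes with every $f(p_i)$, so multiplying $w$ by it on the left we may assume $[w]=0$. By Lemma \ref{lem:path}, $\xi$ is then homotopic to $w\xi(-)w^{-1}$. Replacing $\xi$ by the latter morphism, we have
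\[
\xi(ee^*)=f(p_e)\quad(e\in E^1),\qquad \xi(v)=f(p_v)\quad (v\in E^0),
\]
where $p_v=\sum_{s(e)=v}p_e$.

\emph{Step 3: lifting the edges.} The pair $(\xi(e),\xi(e^*))$ is an equivalence between $f(p_e)$ and $f(p_{r(e)})$. Since $[p_e]$ and $[p_{r(e)}]$ lie in $M$, they are equal by (a). Choose an equivalence $(x_e,y_e)$ between $p_e$ and $p_{r(e)}$ in $A$. Then
\[
u_e=\xi(e)f(y_e)
\]
is a unit of $f(p_e)Bf(p_e)$, with inverse $f(x_e)\xi(e^*)$. For $z\in U(p_eAp_e)$, replacing $(x_e,y_e)$ by $(zx_e,y_ez^{-1})$ changes $u_e$ to $u_ef(z)^{-1}$. So by \eqref{eq:onto} we may assume that $[u_e]=0$; this is automatic if $p_e=0$.

Let $\phi:L(E)\to A$ be the morphism \eqref{eq:family} given by these choices. Let $u_e(t)$ be a path of units from $f(p_e)$ to $u_e$, as in Lemma \ref{lem:path}. By \eqref{eq:family} again, the formulas
\[
v\mapsto f(p_v),\qquad e\mapsto u_e(t)f(x_e),\qquad e^*\mapsto f(y_e)u_e(t)^{-1}
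\]
define a morphism from $L(E)$ to the algebra of paths in $B$. Its value is $f\phi$ at $t=0$ and $\xi$ at $t=1$.

Finally, $\phi(1)=1-p_\infty$. If $\xi$ is unital, then $[p_\infty]=0$ by (a), so $\phi(1)=1$. If $\xi\ne0$, then $\phi(1)$ is a nonzero idempotent with class in $M$, and the last assertion is the case $n=1$ of the construction in Step 1.
\end{proof}

\section{Comparing the \texorpdfstring{$K$}{K}-groups of \texorpdfstring{$L(E)$}{L(E)} and \texorpdfstring{$C^*(E)$}{C*(E)}}\label{sec:k}

Let $A_E$ be the incidence matrix of $E$. We recall three known computations.

\begin{itemize}
\item[(K1)] Let $M_E$ be the abelian monoid with generators $v\in E^0$ and relations $v=\sum_{s(e)=v}r(e)$. The canonical maps $M_E\to\cV(L(E))\to\cV(C^*(E))$ are isomorphisms \cite[Theorems 3.5 and 7.1]{amp}. In particular $K_0(L(E))\cong K_0(C^*(E))$.
\item[(K2)] The kernel of the map from the Toeplitz algebra of $E$ onto $C^*(E)$ has $K_0=\Z^{E^0}$, with basis the classes of the gap projections $v-\sum_{s(e)=v}ee^*$. The index map $\partial:\Kt_1(C^*(E))\to\Z^{E^0}$ is injective, with image $\Ker(I-A_E^t)$; see \cite[Proposition 3.8 and its proof]{cet}.
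\item[(K3)] There is an exact sequence
\[
(\C^\times)^{E^0}\longrightarrow K_1(L(E))\longrightarrow\Ker(I-A_E^t)\longrightarrow0,
\]
whose first map is induced by the inclusion $\C^{E^0}\subset L(E)$ of the span of the vertices \cite[Theorem 7.6]{abc}; see also \cite[Section 5]{cm1}.
\end{itemize}

For an idempotent matrix $p$ over $L(E)$ and $\lambda\in\C^\times$, write $\{p,\lambda\}\in K_1(L(E))$ for the class of $\lambda p+1-p$. It depends only on $\lambda$ and the equivalence class of $p$. Any algebra homomorphism $\phi:L(E)\to L(F)$ sends it to $\{\phi(p),\lambda\}$. Since $\C^\times$ is connected, it is killed by the comparison map
\[
c_E:K_1(L(E))\to\Kt_1(C^*(E)).
\]

\begin{lem}\label{lem:compare}
Let $E$ be a graph.
\begin{itemize}
\item[i)] The submonoid $M\subset\cV^*(L(E))$ generated by the vertices contains $[1]$ and maps isomorphically onto $\cV(C^*(E))$.
\item[ii)] Every element of $\Kt_1(C^*(E))$ is the class of a unitary matrix over $L(E)$.
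\item[iii)] The map $c_E$ is onto, and its kernel is generated by the elements $\{v,\lambda\}$ with $v\in E^0$ and $\lambda\in\C^\times$.
\end{itemize}
\end{lem}

\begin{proof}
In $\cV^*(L(E))$ we have $[1]=\sum_v[v]$ and $[v]=\sum_{s(e)=v}[ee^*]=\sum_{s(e)=v}[r(e)]$. Hence $M_E$ maps onto $M$. The composite $M_E\to M\to\cV(C^*(E))$ is bijective by (K1), and i) follows.

Part ii) is due to R\o rdam \cite[p.~33]{ror}; see also \cite[Proposition 3.8]{cet}. Here is the construction. For $a\in\N_0^{E^0}$, let $P_a$ be a diagonal matrix in which each vertex $v$ occurs $a_v$ times. Let $S_a$ be the corresponding block diagonal matrix in which the row $(e)_{s(e)=v}$ occurs $a_v$ times. Up to the order of the diagonal entries, $S_aS_a^*=P_a$ and $S_a^*S_a=P_{A_E^ta}$. Write a given element of $\Ker(I-A_E^t)$ as $b-a$ with $a,b\in\N_0^{E^0}$, and put $d=a+A_E^tb=A_E^ta+b$. Permuting the rows and the columns of $S_a\oplus S_b^*$ gives a square matrix $S$ with $SS^*=S^*S=P_d$. Thus $W=S+1-P_d$ is a unitary matrix over $L(E)$. Over the Toeplitz algebra the same formula defines a partial isometry $\tilde W$. The matrices $1-\tilde W^*\tilde W$ and $1-\tilde W\tilde W^*$ are diagonal, and consist of the gap projections with multiplicities $b$ and $a$, respectively. So $\partial[W]=b-a$, and ii) follows from (K2).

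Let $D$ be the subgroup generated by the elements $\{v,\lambda\}$. By ii), $c_E$ induces a surjection $K_1(L(E))/D\to\Kt_1(C^*(E))$. By (K2) and (K3), both groups are free abelian of the same finite rank. Hence this surjection is an isomorphism, which proves iii).
\end{proof}

By (K1) and Lemma \ref{lem:compare} iii), every algebra homomorphism $\phi:L(E)\to L(F)$, whether or not it preserves the involution, induces maps
\[
\phi_i:\Kt_i(C^*(E))\to\Kt_i(C^*(F))\qquad(i=0,1).
\]
They are functorial in $\phi$. For a $*$-homomorphism $\xi:C^*(E)\to C^*(F)$ we put $\xi_i=\Kt_i(\xi)$. If $\phi$ is a $*$-homomorphism, then by construction
\begin{equation}\label{eq:same}
\phi_i=(\hat\phi)_i\qquad(i=0,1).
\end{equation}

Let $\iota:B\to M_2B$ be the upper left corner inclusion. Morphisms $f,g:A\to B$ are \emph{$M_2$-homotopic}, written $f\simeq_{M_2}g$, if $\iota f\simeq\iota g$. Like homotopy, this relation is compatible with composition on both sides. The maps $\xi_i$ depend only on the $M_2$-homotopy class of $\xi$, and the same holds for $\phi_i$ and $\phi$. Indeed, a polynomial path of idempotent or invertible matrices over $L(F)$ restricts on $[0,1]$ to a norm continuous path of such matrices over $C^*(F)$.

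\section{Lifting \texorpdfstring{$*$}{*}-homomorphisms and homotopy equivalences}\label{sec:main}

The criterion below can also be deduced from \cite{cm1,cm2} and the Kirchberg--Phillips theorem. We obtain it by applying Proposition \ref{prop:lift} twice, as in the usual proof of Whitehead's theorem.

\begin{prop}\label{prop:whitehead}
Let $E$ and $F$ be spi graphs. Let $f:A\to B$ be either a nonzero morphism $L(E)\to L(F)$ in the algebraic setting, or a nonzero morphism $C^*(E)\to C^*(F)$ in the involutive setting. Then $f$ is an $M_2$-homotopy equivalence if and only if $f_0$ and $f_1$ are bijective. If they are, and $f$ is unital, then $f$ is a homotopy equivalence with a unital homotopy inverse.
\end{prop}

\begin{proof}
The condition is necessary by the invariance just noted. Assume that $f_0$ and $f_1$ are bijective. Since $A$ is simple, $f$ is injective, so $\cV(f)$ sends nonzero classes to nonzero classes. By \eqref{eq:group}, it is an isomorphism.

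Next, $K_1(f)$ is onto. In the involutive setting this is part of the hypothesis. In the algebraic setting, the image of $K_1(f)$ maps onto $\Kt_1(C^*(F))$, because $f_1$ is onto. It also contains each generator $\{v,\lambda\}$ of $\Ker c_F$, because $v$ is equivalent to $f(p)$ for some $p$.

Put $q=f(1)$. By \eqref{eq:group} and \eqref{eq:split} there is an equivalence $(x,y)$ between an idempotent of $qBq$ and $1$; if $f$ is unital, take $x=y=1$. Let $\kappa:B\to qBq$ be the morphism $\kappa(b)=xby$. By what we have just seen, the unital morphism $f:A\to qBq$ satisfies the hypotheses of Proposition \ref{prop:lift} with $M=\cV(A)$. Apply that proposition to the restriction of $\kappa$ to $L(F)$. In the involutive setting, extend the resulting lift and homotopy to $C^*(F)$. We get a nonzero morphism $g:B\to A$ with $fg\simeq\kappa$, and so $fg\simeq_{M_2}\id_B$ by Lemma \ref{lem:M2}. If $f$ is unital, then $g$ is unital and $fg\simeq\id_B$.

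Now $g_i=f_i^{-1}$ is bijective for $i=0,1$. So the same argument gives $h:A\to B$ with $gh\simeq_{M_2}\id_A$. Hence
\[
gf\simeq_{M_2}gfgh\simeq_{M_2}gh\simeq_{M_2}\id_A.
\]
If $f$ is unital, all of these relations hold with $\simeq$ in place of $\simeq_{M_2}$.
\end{proof}

Following \cite{lift}, say that a $*$-homomorphism $\phi:L(E)\to L(F)$ has \emph{property (P)} if $\phi(1)L(F)$ contains an isometry. Such a map is nonzero. The next theorem contains Theorem \ref{intro:main} and the nonunital form of it proved in \cite[Section 4]{lift}. Part i) is slightly stronger than the statement there: $E$ need not be spi, and nonunital maps are lifted up to homotopy rather than $M_2$-homotopy.

\begin{thm}\label{thm:main}
Let $E$ and $F$ be graphs, with $F$ spi.
\begin{itemize}
\item[i)] Every nonzero $*$-homomorphism $\xi:C^*(E)\to C^*(F)$ is $C^*$-homotopic to $\hat\phi$ for some $*$-homomorphism $\phi:L(E)\to L(F)$ with property (P). If $\xi$ is unital, $\phi$ can be taken unital.
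\item[ii)] Assume that $E$ is also spi, and let $\phi:L(E)\to L(F)$ be a nonzero $*$-homomorphism. Then $\phi$ is a polynomial $M_2$-homotopy equivalence if and only if $\hat\phi$ is an $M_2$-homotopy equivalence of $C^*$-algebras. If $\phi$ is unital, then it is a polynomial homotopy equivalence if and only if $\hat\phi$ is a $C^*$-homotopy equivalence.
\end{itemize}
\end{thm}

\begin{proof}
By parts i) and ii) of Lemma \ref{lem:compare}, the inclusion $L(F)\subset C^*(F)$ satisfies the hypotheses of Proposition \ref{prop:lift} in the involutive setting. Apply that proposition to $\xi|_{L(E)}$, and extend the homotopy to $C^*(E)$. The last assertion of the proposition is property (P). This proves i).

By Proposition \ref{prop:whitehead} and \eqref{eq:same}, each of the conditions in ii) is equivalent to the bijectivity of $\phi_0$ and $\phi_1$.
\end{proof}

\begin{coro}
If $E$ and $F$ are spi graphs, then every $*$-isomorphism $C^*(E)\to C^*(F)$ is homotopic to the completion of a unital $*$-homomorphism $L(E)\to L(F)$ which is a polynomial homotopy equivalence.\qed
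\end{coro}

\appendix

\section{Isometries and \texorpdfstring{$M_2$}{M2}-homotopy}\label{sec:M2}

The following fact is standard; compare \cite[Lemma 2.3]{cm1}.

\begin{lem}\label{lem:M2}
Let $B$ be a unital algebra and let $x,y\in B$ satisfy $yx=1$. In the involutive setting, assume that $B$ is a $C^*$-algebra and $y=x^*$. Then $\kappa:B\to B$, $\kappa(b)=xby$, is $M_2$-homotopic to the identity.
\end{lem}

\begin{proof}
Let $\iota':B\to M_2B$ be the lower right corner inclusion. Conjugation by a path of scalar matrices from $1$ to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ shows that $\iota\simeq\iota'$. In the involutive setting one uses rotations. In the algebraic setting a path exists in $SL_2(\C[t])$, since this matrix is a product of elementary ones. The endomorphism $\Theta(m)=\diag(x,1)\,m\,\diag(y,1)$ of $M_2B$ satisfies $\Theta\iota=\iota\kappa$ and $\Theta\iota'=\iota'$. Hence $\iota\kappa=\Theta\iota\simeq\Theta\iota'=\iota'\simeq\iota$.
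\end{proof}

\begin{thebibliography}{99}

\bibitem{lpabook} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{abc} P. Ara, M. Brustenga and G. Corti\~nas, \emph{$K$-theory of Leavitt path algebras}, M\"unster J. Math. 2 (2009), 5--33.

\bibitem{agp} P. Ara, K. R. Goodearl and E. Pardo, \emph{$K_0$ of purely infinite simple regular rings}, $K$-Theory 26 (2002), 69--100.

\bibitem{amp} P. Ara, M. A. Moreno and E. Pardo, \emph{Nonstable $K$-theory for graph algebras}, Algebr. Represent. Theory 10 (2007), 157--178.

\bibitem{bdr} B. Bilich, A. Dor-On and E. Ruiz, \emph{Equivariant homotopy classification of graph $C^*$-algebras}, arXiv:2408.09740.

\bibitem{cet} T. M. Carlsen, S. Eilers and M. Tomforde, \emph{Index maps in the $K$-theory of graph algebras}, J. $K$-Theory 9 (2012), 385--406.

\bibitem{lift} G. Corti\~nas, \emph{Lifting graph $C^*$-algebra maps to Leavitt path algebra maps}, Bull. Lond. Math. Soc. 54 (2022); arXiv:2110.03314.

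\bibitem{classinvo} G. Corti\~nas, \emph{Classifying Leavitt path algebras up to involution preserving homotopy}, arXiv:2101.05777.

\bibitem{ch} G. Corti\~nas and R. Hazrat, \emph{Classification conjectures for Leavitt path algebras}, Bull. Lond. Math. Soc. 56 (2024); arXiv:2401.04262.

\bibitem{cm1} G. Corti\~nas and D. Montero, \emph{Algebraic bivariant $K$-theory and Leavitt path algebras}, J. Noncommut. Geom. 15 (2021); arXiv:1806.09204.

\bibitem{cm2} G. Corti\~nas and D. Montero, \emph{Homotopy classification of Leavitt path algebras}, Adv. Math. 362 (2020); arXiv:1806.09242.

\bibitem{cuntz} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. (2) 113 (1981), 181--197.

\bibitem{cuntzend} J. Cuntz, \emph{On the homotopy groups of the space of endomorphisms of a $C^*$-algebra (with applications to topological Markov chains)}, Operator algebras and group representations, Vol. I (Neptun, 1980), Pitman, 1984, 124--137.

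\bibitem{ror} M. R\o rdam, \emph{Classification of Cuntz--Krieger algebras}, $K$-Theory 9 (1995), 31--58.

\end{thebibliography}

\end{document}
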